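\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\artanh}{\mathrm{artanh}\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A WEAK PHASE WITHOUT HADRONIC INPUT AND WITHOUT A MATERIAL MAP
-- ON CP VIOLATION IN CHARM DECAYS TO NEUTRAL KAONS}

\vspace{.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent
Cabibbo favoured and doubly suppressed amplitudes interfere in $D\ra K_SX$. The
resulting CP asymmetry is a weak phase $\phi$ times an unknown hadronic factor,
and it is buried under kaon mixing and regeneration. I show that
$K\ra\pi^+\pi^-$ events alone isolate $\phi$. For a known detector the
determination is exact, is unique modulo $\pi$, and holds for any $X$. For a
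detector of unknown density I derive a linear sum rule that fixes $\phi$ and the
hadronic factors together. Its only input on the material is the phase of the
regeneration amplitude, and its corrections are of third order and explicitly
bounded. The rephasing invariant KM value is $\phi=-(9.6\pm0.6)\cdot10^{-4}$,
half as large again as the value in current use. I also give the best possible
statistical error for a known detector.

\section{-- Introduction}

This paper makes three points about the decays of charmed hadrons to a neutral
kaon:

\noindent $\bullet$ Their weak phase can be {\em isolated} from all hadronic
matrix elements, without observing $K_L$ mesons or semileptonic kaon decays.

\noindent $\bullet$ This can be done {\em without knowing} how much material the
kaon has crossed, or where. This is the main result.

\noindent $\bullet$ The phase so measured is the small angle of the charm
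unitarity triangle, {\em shifted} by the penguin phase of $K\ra\pi\pi$. The shift
exceeds 50\%.

Bigi \cite{BIGI} and Bigi and Yamamoto \cite{BY} pointed out that the Cabibbo
favoured (CF) and doubly Cabibbo suppressed (DCS) amplitudes generate a direct CP
asymmetry in $D^\pm\ra K_S\pi^\pm$. It was estimated at $10^{-4}$ or less within
the KM ansatz, and at up to 1\% with New Physics (NP). The weak phase involved is
tied to the smallest of the four angles that specify the KM matrix \cite{AKL}.
The hadronic obstacles to extracting that angle are discussed in \cite{FIVE}.

Kaon mixing adds a larger asymmetry \cite{BY,XING,GN}. Yu, Wang and Li
\cite{YWL} found a further term, which needs both kaon mixing and the DCS
amplitude. Its latest treatment \cite{LW} takes the hadronic parameters from a
fit of topological amplitudes. Pakhlov and Popov \cite{PP} proposed measuring the
strong phase through the kaon decay time distribution. LHCb \cite{LHCB26} has now
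constrained the DCS amplitude in this way. That analysis fixes the weak phase to
$-6.2\cdot10^{-4}$ and computes regeneration from a simulated map of the
detector.

The formulae of \cite{YWL} already show that, in vacuum and to lowest order, the
direct term and the new term carry the same hadronic factor. That is my starting
point. To my knowledge the uniqueness statement of Sect.~4.1, the sum rule of
Sect.~4.2 and the bound of Sect.~5 are new. The $K\ra\pi\pi$ phase was included
by Kagan and Silvestrini \cite{KS} in the phases of $D^0-\bar D^0$ mixing. It is
absent from the direct asymmetry used in \cite{YWL,LW,LHCB26}.

The exact asymmetry is derived in Sect.~2 and the KM value of the phase in
Sect.~3. Sect.~4 isolates the phase and Sect.~5 gives the attainable precision.
Signatures for NP are listed in Sect.~6, and Sect.~7 contains an outlook.

\section{-- General Phenomenology}

\subsection{\underline{The Setting}}

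Let $D$ be a charmed hadron that does not oscillate, such as $D^+$, $D_s^+$ or
$\Lambda_c^+$. Let $X$ be any state without neutral kaons for which
$D\ra\bar K^0X$ is CF and $D\ra K^0X$ is DCS. I assume the following.

\noindent (a) Each of the two transitions has a single weak phase, as in the
Standard Model at first order in $G_F$. The strong and electromagnetic
interactions conserve CP.

\noindent (b) The kaon obeys the usual CPT invariant two-state evolution.

\noindent (c) Matter acts through coherent forward scattering. Other scattering
is discussed in Sect.~4.3.

With $CP|K^0\rangle=|\bar K^0\rangle$, assumption (a) gives, up to an overall
phase in each line,
\begin{equation}
\begin{array}{ll}
T(D\ra\bar K^0X)=a\,, & T(D\ra K^0X)=b\,e^{i\phi_0}\,,\\[2pt]
T(\bar D\ra K^0\bar X)=a\,, & T(\bar D\ra\bar K^0\bar X)=b\,e^{-i\phi_0}\,,
\end{array}
\qquad
\phi_0=\arg\left(-\frac{V_{cd}^*V_{us}}{V_{cs}^*V_{ud}}\right).
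\end{equation}
The complex numbers $a$ and $b$ are arbitrary and depend on $X$ and on the
momenta and spins.

The phase $\phi_0$ depends on conventions. The physical phase $\phi$ includes the
kaon decay:
\begin{equation}
e^{2d+i\phi}\equiv e^{i\phi_0}\,
\frac{T(K^0\ra\pi^+\pi^-)}{T(\bar K^0\ra\pi^+\pi^-)}\,.
\label{phidef}
\end{equation}
Here $d=\Re\epsilon'\simeq3\cdot10^{-6}$ is known from kaon decays.

A {\em sample} is any sum $\sum$ over states $X$, momenta and spins with
non-negative weights. The weights must be equal at CP conjugate points and
independent of the kaon decay time. A sample can thus be a two-body mode, a
region of a Dalitz plot or an inclusive set. Its hadronic content enters through
\begin{equation}
c=\frac{\sum(a+b)^*(a-b)}{\sum|a+b|^2}\,,\qquad
R=\frac{\sum|a-b|^2}{\sum|a+b|^2}\,.
\end{equation}
For a two-body mode $c=(a-b)/(a+b)$ and $R=|c|^2$.

Consider kaons on a given {\em trajectory}, i.e.\ with given origin and momentum,
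and let $t$ be their proper time. Define
\begin{equation}
\kappa=\tfrac12(\Gamma_S-\Gamma_L)-i\Delta m\,,\qquad
w(t)=e^{\kappa t}\,,\qquad
s(t)=\frac{i\pi{\cal N}(t)}{m_K}\,(f-\bar f)\,.
\end{equation}
Here ${\cal N}$ is the density of nuclei along the path, and $f$, $\bar f$ are the
forward scattering amplitudes of $K^0$, $\bar K^0$ \cite{FETSCHER}. I take $s$ to
be bounded. I write $\eta$ for $\eta_{+-}\simeq2.23\cdot10^{-3}e^{i43.5^\circ}$
and use $\Delta m\,\tau_S\simeq0.474$ \cite{PDG}.

\subsection{\underline{The Exact Asymmetry}}

Let $\Gamma_+(t)$ and $\Gamma_-(t)$ be the rates for $D$ and $\bar D$ with
$K\ra\pi^+\pi^-$ at time $t$. Let $W(t)$ be the solution of
\begin{equation}
\dot W=\begin{pmatrix}0&sw\\ s/w&0\end{pmatrix}W\,,\qquad W(0)=1\,,
\label{W}
\end{equation}
and put
\begin{equation}
h=\frac{W_{12}+\eta wW_{22}}{W_{11}+\eta wW_{21}}\,,\qquad
\zeta(t)=d+\frac{i\phi}{2}+\artanh h(t)-\artanh\eta\,.
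\label{zeta}
\end{equation}

\noindent{\bf Result 1.} {\em For every sample and every medium}
\begin{equation}
A(t)\equiv\frac{\Gamma_+-\Gamma_-}{\Gamma_++\Gamma_-}
=-\frac{2\,\Re(cF)}{1+R|F|^2}\,,\qquad F=\tanh\zeta(t)\,.
\label{master}
\end{equation}

\noindent{\em Proof.} Write $K_{S,L}=pK^0\pm q\bar K^0$. The strangeness operator
exchanges $K_S$ and $K_L$. In this basis the matter potential is therefore a
multiple of unity plus an off-diagonal term, which contributes $s$ to $-iH$.
Removing the diagonal evolution leaves eq.~(\ref{W}).

An initial $K_S$ and an initial $K_L$ then yield $\pi^+\pi^-$ at time $t$ with
amplitudes
$$g_S=W_{11}+\eta wW_{21}\,,\qquad g_L=W_{12}+\eta wW_{22}\,,$$
up to a common factor. For an initial $K^0$ and $\bar K^0$ the amplitudes are
$g=(g_S+g_L)/2p$ and $\bar g=(g_S-g_L)/2q$. Thus $g/\bar g$ is a constant times
$(1+h)/(1-h)$. Since $h(0)=\eta$, eq.~(\ref{phidef}) fixes the constant, and
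$e^{i\phi_0}g/\bar g=e^{2\zeta}$.

The full amplitudes for $D$ and $\bar D$ are $a\bar g+be^{i\phi_0}g$ and
$ag+be^{-i\phi_0}\bar g$. Hence
\begin{equation}
\Gamma_\pm\propto|g\bar g|\sum\left|ae^{\mp\zeta}+be^{\pm\zeta}\right|^2
=|g\bar g|\,|\cosh\zeta|^2\sum\left|(a+b)\mp(a-b)F\right|^2 ,
\label{rates}
\end{equation}
which gives eq.~(\ref{master}). \hfill$\Box$

\subsection{\underline{The Linear Form and Its Error}}

Fix a window $0\le t\le T$ and define
\begin{equation}
\zeta_1(t)=d+\frac{i\phi}{2}+\eta\,(w(t)-1)+\int_0^t sw\,dt'\,,
\label{zeta1}
\end{equation}
\begin{equation}
\varrho=\left|d+\frac{i\phi}{2}\right|+|\eta|\,(1+|w(T)|)+\int_0^T|sw|\,dt\,.
\end{equation}
For $T=2\tau_S$, and regeneration comparable to the effect of $\eta$, one has
$\varrho\sim10^{-2}$.

\vspace{.2cm}
\noindent{\bf Result 2.} {\em If $\varrho\le0.1$, then throughout the window}
\begin{equation}
|F-\zeta_1|\le1.5\,\varrho^3\,,\qquad|F|\le1.02\,\varrho\,.
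\label{cubic}
\end{equation}

\noindent{\em Proof.} Put $x=\int_0^T|sw|\,dt$, $y=|\eta w(T)|$, $r=x+y$ and
$h_1=\eta w+\int_0^tsw$. Then $|h_1|\le r$.

Since $|w|\ge1$, the entries of the $k$-th term in the Dyson series for $W$ are
at most $x^k/k!$. Even terms are diagonal and odd terms are off-diagonal.
Therefore
$$|g_S-1|\le\cosh x-1+y\sinh x\le\cosh r-1\,,$$
$$|g_L-h_1|\le\sinh x-x+y(\cosh x-1)\le\sinh r-r\,.$$
It follows that
$$|h-h_1|\le\frac{\sinh r-r+r(\cosh r-1)}{2-\cosh r}\le0.68\,r^3\,.$$

Next use $|\artanh z-z|\le|z|^3/[3(1-|z|^2)]$ for $z=h$ and $z=\eta$. With
$r+|\eta|\le\varrho$ this gives $|\zeta-\zeta_1|\le1.03\,\varrho^3$. Finally
$|\zeta_1|\le\varrho$, so that
$|\tanh\zeta-\zeta|\le\tan|\zeta|-|\zeta|\le0.35\,\varrho^3$.
Both inequalities follow. \hfill$\Box$

\vspace{.2cm}
There is thus no second order term, and
\begin{equation}
A(t)=-2\,\Re[c\,\zeta_1(t)]+{\cal O}(\varrho^3)\,.
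\label{linear}
\end{equation}
I call this the {\em linear form}. In vacuum, with $d=0$ and to first order in
$b/a$, it reproduces the three terms of \cite{YWL,LW}. The direct asymmetry of
\cite{BIGI,BY} is contained in
\begin{equation}
A(0)=\phi\,\Im c-2d\,\Re c+{\cal O}(\varrho^3)\,.
\label{direct}
\end{equation}

\section{-- KM Expectations}

Use the standard parametrization, in which $V_{ud}$ and $V_{us}$ are real. Then
$\phi_0=-\beta_K$, where
\begin{equation}
\beta_K=\arg\left(-\frac{V_{ud}^*V_{cd}}{V_{us}^*V_{cs}}\right),\qquad
\sin\beta_K=\frac{J}{|V_{ud}V_{us}V_{cd}V_{cs}|}\,.
\end{equation}
This is the small angle of the charm triangle, and $J$ is the Jarlskog invariant.
Refs.~\cite{LW,LHCB26} use $\beta_K=(6.2\pm0.4)\cdot10^{-4}$.

In the same convention the isospin amplitudes of $K^0\ra\pi\pi$ have weak phases
$\xi_I=\Im A_I/\Re A_I$. One has
$T(K^0\ra\pi^+\pi^-)\propto A_0e^{i\delta_0}+A_2e^{i\delta_2}/\sqrt2$, with
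$A_I\ra A_I^*$ for $\bar K^0$. To first order in $\omega=\Re A_2/\Re A_0$ and in
$\xi_2-\xi_0$,
$$\frac{T(K^0\ra\pi^+\pi^-)}{T(\bar K^0\ra\pi^+\pi^-)}=e^{2i\xi_0}(1+2\epsilon')\,,
\qquad
\epsilon'=\frac{i\omega}{\sqrt2}\,e^{i(\delta_2-\delta_0)}(\xi_2-\xi_0)\,.$$
Eq.~(\ref{phidef}) becomes
\begin{equation}
\phi=-\beta_K+2\xi_0+2\,\Im\epsilon'\,.
\label{phiKM}
\end{equation}

The last term is about $5\cdot10^{-6}$, but the second is not small. The measured
$\Re(\epsilon'/\epsilon)=(1.66\pm0.23)\cdot10^{-3}$ \cite{PDG} and
$\omega\simeq0.045$ give $\xi_0-\xi_2\simeq-1.2\cdot10^{-4}$. Lattice QCD adds
$\xi_2\simeq-0.5\cdot10^{-4}$, so that $\xi_0=-(1.7\pm0.2)\cdot10^{-4}$
\cite{SWME}. Hence
\begin{equation}
\phi\,|_{KM}\simeq-(9.6\pm0.6)\cdot10^{-4}\,.
\label{number}
\end{equation}

It is easy to see how the shift gets lost. Equating the $K^0$ and $\bar K^0$
decay amplitudes, up to a sign, does more than neglect $\epsilon'$. It also
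selects a phase convention, which differs from the standard one by $2\xi_0$. One
may then no longer take $\phi_0$ from the standard parametrization.

Two consequences should be noted:

\noindent -- The model estimate $|b/a|=0.073$ with a strong phase of
$\pm1.39$~rad, quoted in \cite{LHCB26} for $D^+\ra K_S\pi^+$, corresponds to
$|\Im c|\simeq0.14$. The term $|\phi\,\Im c|$ then rises from $0.9\cdot10^{-4}$ to
$1.3\cdot10^{-4}$. This change is a tenth of the present error on the asymmetry in
$D^+\ra\phi(1020)\pi^+$, for which the mode serves as calibration.

\noindent -- The extraction of $\phi$ below uses no hadronic calculation at all.
Passing from $\phi$ to $\beta_K$ needs one, namely the small phase $\xi_2$.

\section{-- Isolating the Weak Phase}

\subsection{\underline{A Known Detector}}

The observed yields are $\nu_\pm\,e(t)\,\Gamma_\pm(t)$. The constants $\nu_\pm>0$
describe production and the detection of $X$. The function $e(t)>0$ is the
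acceptance for the pion pair. Put $S_a=\sum|a|^2$, $S_b=\sum|b|^2$ and
$S=\sum a^*b$.

\vspace{.2cm}
\noindent{\bf Result 3.} {\em Let $s(t)$ be known and vanish on some time
interval. Let $S\neq0$ and $S_a\neq S_b$. Then the ratio of the $D$ and $\bar D$
yields on that interval determines $\phi$ modulo $\pi$, exactly. This holds with
$\nu_\pm$, $e(t)$ and all hadronic amplitudes unknown, and it requires no strong
phase difference.}

\vspace{.2cm}
\noindent{\em Proof.} The function $z(t)=e^{2\zeta(t)-i\phi}$ is known. By
eq.~(\ref{rates}) the ratio of yields is a positive constant times $P_+/P_-$,
where
$$P_+=S_a+2\Re(Se^{i\phi}z)+S_b|z|^2\,,\qquad
P_-=S_b+2\Re(S^*e^{i\phi}z)+S_a|z|^2\,.$$
Suppose that a second set of parameters, marked by a tilde, gives the same ratio.
Then $P_+\tilde P_-=C\,\tilde P_+P_-$ on the interval, with $C>0$.

On the interval $W$ is constant and $\det W=1$. Since $\eta\neq0$, $z$ is an
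invertible M\"obius function of $w$. The functions $w^jw^{*k}$ are linearly
independent, because the exponents $j\kappa+k\kappa^*$ are all distinct. The
relation therefore holds as a polynomial identity, with $z$ and $z^*$ treated as
independent variables.

The polynomials $P_+$ and $P_-$ have no common factor. If $S_aS_b>|S|^2$, both
are irreducible, and they are not proportional since $S_a\neq S_b$. If
$S_aS_b=|S|^2$, each is a multiple of $(z-z_\pm)(z^*-z_\pm^*)$ with
$|z_\pm|^2=(S_a/S_b)^{\pm1}$, so that $z_+\neq z_-$.

Hence $P_\pm$ divides $\tilde P_\pm$. Comparing degrees gives
$\tilde P_\pm=k_\pm P_\pm$ with $k_\pm>0$. Multiplying the two coefficients of $z$
yields
$$|\tilde S|^2e^{2i\tilde\phi}=k_+k_-|S|^2e^{2i\phi}\,,$$
and so $\tilde\phi=\phi$ modulo $\pi$. \hfill$\Box$

\vspace{.2cm}
The remaining ambiguity is unavoidable, since $(\phi,b)\ra(\phi+\pi,-b)$ changes
no rate. Result 3 does for charm what the construction of Gronau and Wyler
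\cite{GW} does for $B\ra DK$, with the kaon decay time replacing the choice of $D$
decay mode.

When $\nu_+/\nu_-$ is left free, the sensitivity to $\phi$ is suppressed by
$\eta$. A precise measurement will use control modes to fix this ratio. I assume
from now on that this has been done, except where stated.

\subsection{\underline{A Detector of Unknown Density}}

The amount and position of material are specific to a detector. The {\em phase}
of $f-\bar f$ is a property of nuclear scattering. At high momenta it depends
little on the nucleus or on the momentum \cite{GSPONER}. The value used in
\cite{LHCB14} is $\arg(f-\bar f)=(-124.7\pm0.8)^\circ$. I therefore assume only
that
\begin{equation}
s(t)=n(t)\,e^{i\theta}\,,
\label{phase}
\end{equation}
where $\theta$ is known and $n(t)$ is an {\em arbitrary unknown} bounded real
function.

Put $\sigma=\kappa\eta\,e^{-i\theta}$. I need $\cos\theta\neq0$ and
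$\Im\sigma\neq0$. Both hold comfortably, since $\theta\simeq-34.7^\circ$ and
$\kappa\eta$ is very nearly real.

Take two samples on the same trajectory, with asymmetries $A_1(t)$, $A_2(t)$ and
with $\Im(c_1c_2^*)\neq0$. Candidates are $D^+\ra K_S\pi^+$ and
$D_s^+\ra K_SK^+$, or two regions of one Dalitz plot. Trade the unknown $c_j$ for
\begin{equation}
M_1=\frac{-c_2^*}{c_1c_2^*-c_2c_1^*}\,,\qquad
M_2=\frac{c_1^*}{c_1c_2^*-c_2c_1^*}\,.
\end{equation}
Conversely, $(c_1,c_2)=(-M_2^*,M_1^*)/(M_1M_2^*-M_2M_1^*)$.

A {\em test function} is a real, continuously differentiable $\psi(t)$ on $[0,T]$
with $\psi(T)=0$. For each test function form the measurable moments
\begin{equation}
I_j[\psi]=\int_0^TA_j(t)\,\dot u(t)\,dt\,,\qquad
u(t)=\psi(t)\,e^{-\kappa t-i\theta}\,.
\end{equation}

\noindent{\bf Result 4.} {\em Let $\varrho\le0.1$.}

\noindent{\em (i) For every profile $n(t)$ and every test function,}
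\begin{equation}
\boxed{\;\Im(M_1I_1+M_2I_2)
+\psi(0)\left(\frac{\phi}{2}\cos\theta-d\sin\theta\right)
+\Im\sigma\int_0^T\!\psi\,dt=E\;}
\label{sumrule}
\end{equation}
{\em where $E=0$ in the linear form, and in the exact theory}
\begin{equation}
|E|\le\Big(1.5+1.1\,R_1+2.2\,|M_2c_2|\,|R_1-R_2|\Big)\,\varrho^3
\int_0^T|\dot u|\,dt\,.
\label{E}
\end{equation}

\noindent{\em (ii) Suppose that $n$ has a jump somewhere in $(0,T)$, as it does at
any boundary of a detector layer. Then in the linear form eqs.~(\ref{sumrule}) have
exactly one solution for the five real unknowns $(M_1,M_2,\phi)$. Five suitable
test functions suffice.}

\noindent{\em (iii) Take any five test functions for which the $5\times5$
coefficient matrix $L$, built from the exact asymmetries, is invertible. The
solution obtained by setting $E=0$ differs from the true parameters by
$-L^{-1}(E_1,\dots,E_5)^T$.}

\vspace{.2cm}
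\noindent{\em Proof.} (i) By construction $M_1c_1+M_2c_2=-1$ and
$M_1c_1^*+M_2c_2^*=0$. For every complex $z$, therefore,
\begin{equation}
-2M_1\Re(c_1z)-2M_2\Re(c_2z)=z\,.
\label{invert}
\end{equation}
In the linear form this means that $M_1A_1+M_2A_2=\zeta_1$.

Eqs.~(\ref{zeta1}) and (\ref{phase}) give
\begin{equation}
e^{-\kappa t-i\theta}\,\dot\zeta_1=\sigma+n(t)\,.
\label{key}
\end{equation}
The imaginary part of this equation does not contain the profile. Integrating by
parts,
$$\int_0^T\zeta_1\dot u\,dt=-\psi(0)\,e^{-i\theta}\left(d+\frac{i\phi}{2}\right)
-\int_0^T\psi\,(\sigma+n)\,dt\,.$$
The imaginary part is eq.~(\ref{sumrule}), with
$E=\Im\int_0^T(M_1A_1+M_2A_2-\zeta_1)\,\dot u\,dt$.

In the exact theory eqs.~(\ref{master}) and (\ref{invert}) give
$$M_1A_1+M_2A_2=\frac{F}{1+R_1|F|^2}
-2M_2\Re(c_2F)\left[\frac1{1+R_2|F|^2}-\frac1{1+R_1|F|^2}\right].$$
This differs from $F$ by at most $(R_1+2|M_2c_2||R_1-R_2|)\,|F|^3$.
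Eq.~(\ref{cubic}) now gives eq.~(\ref{E}).

(ii) The true parameters solve the equations, by (i). Let
$(\delta M_1,\delta M_2,\delta\phi)$ be the difference of two solutions. Then
$$G\equiv\delta M_1A_1+\delta M_2A_2=\alpha\,\zeta_1+\beta\,e^{2i\theta}\zeta_1^*\,,$$
where $\alpha=-\sum_j\delta M_jc_j$ and
$\beta e^{2i\theta}=-\sum_j\delta M_jc_j^*$. The map
$(\delta M_1,\delta M_2)\mapsto(\alpha,\beta)$ is invertible because
$\Im(c_1c_2^*)\neq0$.

The test functions with $\psi(0)=0$ imply that
$\Im(e^{-\kappa t-i\theta}\dot G)=0$ almost everywhere. By eq.~(\ref{key}) this
reads
$$n(t)\,U(t)+V(t)=0\,,$$
$$U=\Im\!\left(\alpha+\beta e^{2i\Delta mt}\right),\qquad
V=\Im\!\left(\alpha\sigma+\beta\sigma^*e^{2i\Delta mt}\right).$$

Suppose that $U$ does not vanish identically. Then $n=-V/U$ almost everywhere. A
bounded ratio of analytic functions has only removable singularities, so this
contradicts the jump. Hence $U\equiv0$, which means $\beta=0$ and $\alpha$ real.
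Then $V=\alpha\,\Im\sigma$ must vanish, and so $\alpha=0$. Thus
$\delta M_1=\delta M_2=0$.

A test function with $\psi(0)=1$ now gives $\delta\phi\cos\theta=0$, and so
$\delta\phi=0$. The coefficient rows of all test functions therefore span
$\mathbb R^5$, and five of them form a basis.

(iii) The true parameters satisfy the five linear equations with right hand sides
$E_k$. Subtract these from the equations with right hand sides zero.
\hfill$\Box$

\vspace{.2cm}
The sum rule involves only weighted averages of the asymmetries. No extrapolation
to $t=0$ is needed, and the position of the jump need not be known.

To see the size of the remainder, take $\varrho=10^{-2}$, $R_j\simeq1$,
$|M_2c_2||R_1-R_2|\simeq1$ and $\int|\dot u|\,dt\simeq2$. Then
$|E|\lesssim10^{-5}$, compared with $|\phi|\cos\theta/2\simeq4\cdot10^{-4}$. The
matrix $L$ can amplify this error, but $L$ is itself measured.

\subsection{\underline{Comments on the Hypotheses}}

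\noindent $\bullet$ {\em Some information on the medium is necessary.} Let $s(t)$
be an arbitrary complex function and neglect $d$. For real $\lambda\neq0$ the
replacements
$$\phi\ra\lambda\phi\,,\qquad c_j\ra c_j/\lambda\,,\qquad
s\ra\lambda s+(\lambda-1)\kappa\eta$$
leave the linear form unchanged for all samples. The phase $\theta$ is enough to
remove this freedom.

\noindent $\bullet$ {\em The medium must not be uniform.} For constant $n$ the
choice $\alpha=\sigma^*+n$, $\beta=0$ solves the homogeneous equations in the
proof of (ii). In this sense the layered structure of a detector helps.

\noindent $\bullet$ {\em Trajectories can be combined.} The sum rule is linear.
For two-body meson decays the $M_j$ are the same on all trajectories. The
equations can therefore be summed over trajectories with arbitrary weights, each
trajectory having its own $n$, $T$ and $\psi$.

\noindent $\bullet$ {\em Production and detection asymmetries.} To first order
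these add a constant to each $A_j$. A constant drops out of $I_j$ when
$\psi(0)=0$, and the proof of (ii) shows that such test functions already fix
$c_1$ and $c_2$. Only the last step, which fixes $\phi$, needs control modes. If
these determine just the difference of the two constants, one can apply
eq.~(\ref{direct}) to $A_1-A_2$ at early times, provided that $\Im c_1\neq\Im c_2$.

\noindent $\bullet$ {\em Diffractive scattering} is modelled in \cite{LHCB26} but
lies outside assumption (c). A small-angle scatter multiplies the $K^0$ and
$\bar K^0$ components by factors proportional to $1\pm k$, with
$k=(f-\bar f)/(f+\bar f)$. To first order in $k$, accepted scatters only add to
$s(t)$ a term proportional to the density. If $f+\bar f$ is imaginary and
$f-\bar f$ keeps its forward phase, this term is absorbed into $n(t)$. Otherwise
it shifts $\theta$. The bound (\ref{E}) does not cover these effects.

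\vspace{.2cm}
Table~1 compares the two methods.

\begin{table}[h]
\centering
\caption{Inputs needed to isolate $\phi$, besides the kaon parameters.}
\begin{tabular}{|l|l|l|l|}
\hline
Method & Needs & Does not need & Accuracy\\
\hline\hline
Result 3 & $\bullet$ one sample & $\bullet$ hadronic amplitudes & exact\\
& $\bullet$ material map & $\bullet$ acceptance & \\
& & $\bullet$ $D/\bar D$ normalization & \\
\hline
Result 4 & $\bullet$ two samples & $\bullet$ hadronic amplitudes & third order\\
& $\bullet$ regeneration phase & $\bullet$ acceptance & remainder\\
& $\bullet$ $D/\bar D$ normalization & $\bullet$ material map & \\
& & $\bullet$ size of $f-\bar f$ & \\
\hline
\end{tabular}
\end{table}

\section{-- The Ultimate Precision}

What does it cost to give up all hadronic input? Consider $N$ background-free
events in a known detector, described by the linear form. Let $\av{\cdots}$
denote the average over their decay times. Let $\vec\mu$ be the mean of
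$(\Re\zeta_1,\Im\zeta_1)$ and $\Sigma$ its covariance matrix, taken to be
invertible.

\vspace{.2cm}
\noindent{\bf Result 5.} {\em For unknown $c$ with $\Im c\neq0$, the Cram\'er--Rao
bound on $\phi$ is}
\begin{equation}
{\rm Var}\,\phi=\frac{K}{N(\Im c)^2}\,,\qquad
K=1+\vec\mu^{\,T}\Sigma^{-1}\vec\mu\,,
\label{CR}
\end{equation}
{\em up to relative corrections of order $A^2$. A linear least squares fit attains
it for large $N$. If $c$ were known, one would have $K=1$.}

\vspace{.2cm}
\noindent{\em Proof.} Since the acceptance is unknown, condition on the decay
times. The charge of an event is $\pm1$ with mean $A(t)$. The Fisher matrix is
therefore $N\av{\partial_iA\,\partial_jA/(1-A^2)}$, and I drop the $A^2$.

One has $\partial_\phi A=\Im c$. The derivatives with respect to $\Re c$ and
$\Im c$ span $\Re\zeta_1$ and $\Im\zeta_1$. Projecting these out leaves the
information
$$N(\Im c)^2\min_{v_1,v_2}\av{(1-v_1\Re\zeta_1-v_2\Im\zeta_1)^2}\,.$$
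The minimum equals
$1-\vec\mu^{\,T}(\Sigma+\vec\mu\vec\mu^{\,T})^{-1}\vec\mu=1/K$.

The asymmetry is linear in $(\phi\,\Im c,\ \Re c,\ \Im c)$, with known coefficient
functions. To the stated accuracy the least squares estimate of these three
numbers has the inverse Fisher matrix as its covariance. The ratio of the first
to the third thus attains eq.~(\ref{CR}). \hfill$\Box$

\vspace{.2cm}
As an example take vacuum, uniform acceptance and $T=3\tau_S$, and neglect
$\Gamma_L$. Elementary integrals give
$$\av{w}\simeq1.304-0.771\,i\,,\qquad\av{|w|^2}\simeq3.157\,,\qquad
\av{w^2}\simeq0.326-2.172\,i\,.$$
Put $Y=\av{|w|^2}-|\av w|^2$, $Q=\av{w^2}-\av w^2$ and
$\mu=\av w-1+(d+i\phi/2)/\eta$. Then
$$K=1+\frac{2\,[\,Y|\mu|^2-\Re(Q^*\mu^2)\,]}{Y^2-|Q|^2}\simeq2.2$$
at the KM value (\ref{number}). Dispensing with hadronic input thus costs only a
factor of 1.5 in the error.

With the model value $|\Im c|=0.14$, a sample of $10^{10}$ decays would give
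$\delta\phi\simeq1.1\cdot10^{-4}$. That is about 200 times the sample of
\cite{LHCB26}. It would resolve the KM phase, and would be sensitive to the shift
$2\xi_0$ at three standard deviations. This is an ideal limit. Backgrounds,
control modes and leaving $n(t)$ free all increase the error, and I have not
computed by how much.

\section{-- Signatures for New Physics}

Results 3 and 4 yield two tests that need no calculation of charm amplitudes.

(1) {\em Universality.} In the Standard Model every sample must return the same
$\phi$. A new $\Delta C=1$ amplitude with its own weak phase adds, to first order,
a constant $A_{NP}$ to the asymmetry. In the fit of Sect.~5 this shifts the
extracted phase by $A_{NP}/\Im c$. The shift will in general vary from mode to
mode and across a Dalitz plot. The 1\% asymmetry envisaged in \cite{BIGI} would
correspond to a shift of about $0.07$ in $D^+\ra K_S\pi^+$, some seventy times the
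KM phase.

(2) {\em The common value.} If all samples agree, their $\phi$ can be compared
with eq.~(\ref{phiKM}), with $\beta_K$ inferred from $B$ decays. A discrepancy
could come from a violation of $3\times3$ unitarity, from a common new phase in
the charm couplings, or from a new phase in $K\ra\pi\pi$. The last possibility
deserves notice. A common shift of $\xi_0$ and $\xi_2$, accompanied by the
corresponding rephasing of $K^0-\bar K^0$ mixing, changes neither $\epsilon$ nor
$\epsilon'$. It does change $\phi$.

\section{-- Outlook}

The interference of CF and DCS amplitudes was introduced as a source of small
asymmetries with an uncertain hadronic factor. It can in fact serve as a
measurement of a weak phase. For every kaon trajectory one complex function
$\zeta(t)$ governs all modes. Kaon CP violation sets its scale, and the
regeneration phase singles out a component of its derivative that no material can
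change.

The hard part that remains is experimental. Reaching the KM value requires control
of production and detection asymmetries near $10^{-5}$, and samples far larger
than today's. The sum rule should also be tested with realistic resolution and
diffractive scattering, which I have not done. Its equations with $\psi(0)=0$ can
be of use sooner, since they give the hadronic factors of the calibration modes
without a material map or any $D/\bar D$ normalization.

\end{document}
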